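\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\TB}{\textsc{Temporal Betweenness}}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
\textsc{#1}\par\smallskip
\begin{tabularx}{\textwidth}{@{}lX@{}}\textbf{Input:}&#2\\ \textbf{Task:}&#3\end{tabularx}
\end{minipage}\end{center}}

\title{Tight Bounds for Foremost and Fastest Temporal Betweenness}
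\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu\ss, Molter, Niedermeier, and Rymar proved that temporal betweenness centrality based on foremost or fastest paths is \#P-hard, for strict and for non-strict paths. We determine how this hardness depends on the underlying graph.

For a temporal graph with $n$ vertices and lifetime $T$, we compute all four variants in $T^{k-1}\poly(n,\log T)$ time if the underlying graph has pathwidth $k\ge2$. For treewidth $k$ we obtain the exponent $k-1+\varepsilon_k$, where $\varepsilon_k\to0$. The exponent $k-1$ is conditionally optimal for every $k\ge3$: any smaller exponent, even for planar subcubic graphs of pathwidth $k$, would allow counting the satisfying assignments of arbitrary Boolean formulas exponentially faster than by exhaustive search.

We also show \#W[1]-hardness for the vertex cover number. The best previous result was $\oplus$W[1]-hardness for the smaller feedback vertex number. Finally, on a class of underlying graphs that is closed under topological minors, the problem is solvable in polynomial time if the treewidth is bounded and is \#P-hard otherwise.
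\end{abstract}

\section{Introduction}

Betweenness centrality ranks the vertices of a network by the share of optimal paths that they lie on. For static graphs and shortest paths, it is computed by the classical algorithm of Brandes~\cite{Brandes}. In a temporal graph, each edge is available only at certain times, and a path has to use its edges in chronological order. Two natural objectives are then to arrive as early as possible (\emph{foremost} paths) and to spend as little time as possible between departure and arrival (\emph{fastest} paths). One may require the times along a path to increase (\emph{strict} paths) or only not to decrease (\emph{non-strict} paths).

Bu\ss\ et al.~\cite{BMNR} showed that all four resulting betweenness measures are \#P-hard to compute. They proposed to look for tractable cases through structural parameters of the \emph{underlying graph}, which consists of all edges that are ever available. We locate the border of tractability for such restrictions and determine the price of bounded width.

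\paragraph{Related work.}
Afrasiabi Rad et al.~\cite{Rad} observed \#P-hardness for non-strict foremost paths. Bu\ss\ et al.~\cite{BMNR} extended it to the four variants above and gave polynomial-time algorithms for several others, including shortest paths. The tractable side was developed further by Rymar et al.~\cite{Rymar} and by Brunelli et al.~\cite{BCV}.

The work closest to ours is by Enright, Meeks, and Molter~\cite{EMM}, who study the counting of non-strict temporal paths and its consequences for betweenness. They give a polynomial-time algorithm for forests. They obtain fixed-parameter tractability for several parameters, among them the feedback edge number and the combination of treewidth and lifetime, and they also treat approximation. Their main negative result is $\oplus$W[1]-hardness for the feedback vertex number, and they conjecture that it can be strengthened to \#W[1]-hardness. Meeks~\cite{Meeks} gives a recent survey.

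With upper bounds on waiting times, already finding a temporal path is W[1]-hard for the feedback vertex number~\cite{CHMZ}. Madathil et al.~\cite{MMR} count homomorphisms from temporal patterns, with the pattern size as the parameter. Counting static paths is \#P-hard in subgraphs of the planar grid~\cite{LOT}, so planarity is known not to help in the non-strict case.

\paragraph{Our contributions.}
Table~\ref{tab:results} gives an overview. Every result applies to all four variants. We write $n$ for the number of vertices and $T$ for the lifetime, and $\Os$ hides factors polynomial in $n$ and $\log T$.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Underlying graph & Algorithm & Hardness\\
\midrule
pathwidth $k\ge3$ & $\Os(T^{k-1})$ & no $\Os(T^{k-1-\varepsilon})$ $^\dagger$\\
treewidth $k\ge3$ & $\Os(T^{k-1+\varepsilon_k})$, $\varepsilon_k\to0$ & no $\Os(T^{k-1-\varepsilon})$ $^\dagger$\\
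vertex cover number as parameter & in XP & \#W[1]-hard\\
topological-minor-closed class & polynomial if treewidth bounded & \#P-hard otherwise\\
\bottomrule
\end{tabular}
\caption{Results for foremost and fastest, strict and non-strict temporal betweenness. The bounds marked $\dagger$ hold unless the satisfying assignments of Boolean formulas with $\nu$ variables and size $\ell$ can be counted in $(2-\delta)^\nu\poly(\ell)$ time for some $\delta>0$.}
\label{tab:results}
\end{table}

Our main result (Theorem~\ref{thm:main}) is that the optimal exponent of $T$ is exactly $k-1$ for pathwidth $k$, and $k-1+o(1)$ for treewidth $k$ as $k\to\infty$. The lower bound holds for planar graphs of maximum degree three with at most one edge per time step. The same construction sharpens the hardness theorem of Bu\ss\ et al.\ to a dichotomy (Corollary~\ref{cor:dich}). We also prove \#W[1]-hardness for the vertex cover number (Theorem~\ref{thm:vc}). Since a vertex cover is a feedback vertex set, this settles the conjecture of Enright et al.\ in a stronger form.

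Recent preprints announce refutations of the Exponential Time Hypothesis and hence of its strong form for bounded clause width; see~\cite{MIT,Kundu}. We use neither. Our assumption concerns counting for unrestricted formulas. It is implied by the corresponding assumption for deciding CNF formulas of unbounded clause width, which is not known to be affected by these developments~\cite{Kundu}.

The obstacle to hardness proofs is that a temporal path may wait, so it is difficult to keep it on an intended route. We overcome this by viewing signed time edges as group elements whose commutators cancel all unintended paths. The commutator idea goes back to Barrington~\cite{Barrington} and to Ben-Or and Cleve~\cite{BC}. Signed weights and their removal by interpolation are common in counting reductions~\cite{Valiant,CM}. Splitting the variables of a formula into groups is due to Williams~\cite{Williams}, and basing lower bounds on branching programs to Abboud et al.~\cite{AHVW}. Our algorithms start from standard dynamic programming, phrased as tensor contraction~\cite{MS}, which gives the exponent $k+1$. To reach $k-1$, we show that a path which uses a separator to full capacity has essentially no choices left.

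\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and reduces betweenness to path counting. Section~\ref{sec:hard} contains the hardness results. Section~\ref{sec:count} develops the recursion on which the algorithms of Section~\ref{sec:alg} are built. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries \& Basic Observations}\label{sec:prelim}

\subsection{Temporal Paths and Temporal Betweenness}

Let $[T]=\{1,\dots,T\}$. A \emph{temporal graph} $\TG=(V,\E,T)$ has a set $\E\subseteq\binom V2\times[T]$ of \emph{time edges}. Its \emph{underlying graph} $G=(V,E)$ contains each edge that occurs in $\E$. We write $\prec$ for $<$ in the strict case and for $\le$ in the non-strict case.

\begin{definition}[Temporal Path]
A \emph{temporal $s$--$z$ path} is a path $(s=v_0,\dots,v_p=z)$ in $G$ together with labels $t_1\prec\dots\prec t_p$ such that $(\{v_{i-1},v_i\},t_i)\in\E$ for all $i$. It is \emph{foremost} if it minimizes $t_p$, and \emph{fastest} if it minimizes the \emph{duration} $t_p-t_1$, among all temporal $s$--$z$ paths.
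\end{definition}

A \emph{temporal walk} may repeat vertices. Cutting out closed subwalks turns it into a temporal path with a subsequence of its labels. We call $\TG$ \emph{sequential} if each time step has at most one edge. In that case strict and non-strict paths coincide.

\begin{definition}[Temporal Betweenness]
Fix one of the four variants. Let $\sigma_{sz}$ be the number of optimal temporal $s$--$z$ paths, and let $\sigma_{sz}(v)$ be the number of those that visit $v$. Then $C_B(v)=\sum\sigma_{sz}(v)/\sigma_{sz}$, where the sum is over ordered pairs of distinct $s,z\in V\setminus\{v\}$ with $\sigma_{sz}>0$.
\end{definition}

\problemdef{Temporal Betweenness}{A temporal graph $\TG$ and a vertex $v$.}{Compute $C_B(v)$.}

Hardness always refers to Turing reductions. In running times, the width $k$ is a constant, so that a tree or path decomposition of width $k$ can be found in linear time~\cite{Bodlaender}. Our algorithms can skip unused time steps, so the power of $T$ in their bounds may be read as a power of the number of distinct labels.

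\subsection{From Path Counting to Betweenness}

Enright et al.~\cite{EMM} reduce betweenness to path counting with polynomial overhead. For fastest paths their reduction makes up to $T$ calls, which we cannot afford. We show that the relevant time windows overlap only slightly.

\begin{lemma}\label{lem:windows}
Let $\gamma\ge1$ and let $\mathcal C$ be a graph class closed under subgraphs. Suppose that the temporal paths between two vertices can be counted in $\Os(T^\gamma)$ time whenever the underlying graph is in $\mathcal C$. Then the foremost and the fastest betweenness of all vertices can be computed in $\Os(T^\gamma)$ time on the same inputs.
\end{lemma}

\begin{proof}
Fix $s\ne z$. For $\mu=1,\dots,T$ and each vertex $u\neq s$, compute the latest starting time of a temporal walk from $s$ that reaches $u$ by time $\mu$. Each step takes $\poly(n)$ operations. If $z$ is reachable, this yields the earliest arrival time $\mu_0$ at $z$, the minimum duration $d$, and the set $A$ of starting times of fastest $s$--$z$ paths.

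The foremost paths are the $s$--$z$ paths with labels in the window $[1,\mu_0]$. The fastest paths starting at $t\in A$ are the $s$--$z$ paths with labels in the window $[t,t+d]$. Counting in these windows, with and without a vertex $v$, gives $\sigma_{sz}$ and $\sigma_{sz}(v)$.

We claim that each time step $\mu$ lies in at most $n$ of the windows $[t,t+d]$ with $t\in A$. Let $V_t$ be the set of vertices reachable from $s$ with labels in $[t,\mu]$. Let $t<t'$ be elements of $A$ whose windows contain $\mu$. Clearly $V_{t'}\subseteq V_t$. Take a fastest path starting at $t$, and let $u\in V_t$ be the last vertex that it reaches by time $\mu$. If $u\in V_{t'}$, we could replace the part up to $u$ and obtain an $s$--$z$ walk with labels in $[t',t+d]$, contradicting the minimality of $d$. Thus the nonempty sets $V_t$ form a strictly decreasing chain, which proves the claim.

The window lengths $T_t\le T$ therefore sum to at most $nT$, and $\sum_{t\in A}T_t^\gamma\le nT^\gamma$.
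\end{proof}

\section{Hardness on Restricted Underlying Graphs}\label{sec:hard}

We first show that a betweenness oracle can evaluate signed combinations of static paths. We then apply this tool to two source problems.

\subsection{Prescribing Routes by Commutators}

Let $G$ be a static graph. Consider the integer linear combinations of directed paths in $G$, including the paths with a single vertex. The product $PQ$ of two paths is their concatenation if $Q$ starts where $P$ ends and they share no other vertex, and is $0$ otherwise. This defines an associative ring, whose unit $1$ is the sum of all single-vertex paths.

For $u\ne w$, a \emph{$u$--$w$ element} $F$ is a combination of paths from $u$ to $w$. Its \emph{value} $\val(F)$ is the sum of its coefficients. We obtain $F^*$ by reversing each path $P$ and multiplying its coefficient by $(-1)^{|P|}$, where $|P|$ is the number of edges. Note that $(FF')^*=F'^*F^*$. Put $\langle F\rangle=F-F^*$. For an edge $e=\{u,w\}$, put
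\[
X_e=(u,w)+(w,u)=\langle(u,w)\rangle .
\]
We have $X_e^2=0$.

\begin{definition}[Realization]
A \emph{word} of length $L$ is a sequence of edges $e_1,\dots,e_L$ with signs $c_1,\dots,c_L\in\{1,-1\}$. It \emph{realizes} a $u$--$w$ element $F$ if
\[
(1+c_1X_{e_1})\cdots(1+c_LX_{e_L})=1+\langle F\rangle .
\]
\end{definition}

If $e_i$ is present at time $i$, then the coefficient of a path $P$ on the left is the signed number of temporal paths along $P$. A single edge is realized by a word of length one, and $0$ by the empty word.

\begin{lemma}\label{lem:words}
Given words of lengths $L_i$ that realize elements $F_i$, one can construct the following.
\begin{enumerate}
\item[(a)] A word of length $L_1$ for $-F_1$.
\item[(b)] A word of length $L_1+L_2$ for $F_1+F_2$, if both are $u$--$w$ elements.
\item[(c)] A word of length at most $2p\,(L_1+\dots+L_p)$ for $F_1\cdots F_p$, if each $F_i$ is a $u_{i-1}$--$u_i$ element and $u_0,\dots,u_p$ are distinct.
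\end{enumerate}
\end{lemma}

\begin{proof}
For $u$--$w$ elements we have $\langle F_1\rangle\langle F_2\rangle=0$, because two paths between $u$ and $w$ never concatenate to a path. Hence concatenating the two words proves (b). It also follows that $1-\langle F_1\rangle$ is the inverse of $1+\langle F_1\rangle$. Since $1-X_e$ is the inverse of $1+X_e$, reversing the word and flipping its signs proves (a).

For (c), first let $p=2$, and put $A=\langle F_1\rangle$ and $B=\langle F_2\rangle$. Comparing end vertices gives
\[
AB=F_1F_2,\qquad BA=F_2^*F_1^*=(F_1F_2)^*,\qquad A^2=B^2=ABA=BAB=0 .
\]
Therefore
\[
(1+A)(1+B)(1-A)(1-B)=(1+B+AB-BA)(1-B)=1+AB-BA=1+\langle F_1F_2\rangle ,
\]
and this word has length $2(L_1+L_2)$. For general $p$, multiply along a balanced binary tree. The lengths grow by a factor of at most $2^{\lceil\log_2p\rceil}\le2p$.
\end{proof}

Next we remove the signs and pass to betweenness. As in~\cite{BMNR}, we compare an unknown number of paths with a known number of paths through a new vertex $v$. Our gadget is local, so that it does not increase the pathwidth of our instances. For a connected graph $G$ with vertices $s\ne z$, let $G^+$ arise by adding vertices $s',a,b,v,z'$ and edges
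\[
s'a,\quad ab,\quad av,\quad vb,\quad bs,\quad zz' .
\]

\begin{lemma}\label{lem:oracle}
Let $n=|V(G^+)|$. Suppose that we are given a word of length $L\ge1$ realizing an $s$--$z$ element $F$ of $G$ with $\val(F)\ge0$. Then $\val(F)$ can be computed in $L\cdot\poly(n,\log L)$ time with $\bigO(n)$ queries for $C_B(v)$, in any of the four variants. Every queried temporal graph is sequential, has lifetime $\bigO(n(L+n^2))$, and has a subgraph of $G^+$ as its underlying graph.
\end{lemma}

\begin{proof}
Fix an $s$--$z$ path $P_0$ in $G$. By Lemma~\ref{lem:words}, the $a$--$z$ element
\[
F^+=(a,b,s)\,F+(a,v,b,s)\,P_0
\]
is realized by a word $(e_i,c_i)_i$ of length $\bigO(L+n^2)$. For an integer $m\ge1$, define $\TG_m$ by listing one edge per time step. First comes $s'a$. Then come the edges $e_i$ in order, once if $c_i=1$ and $m$ times in a row if $c_i=-1$. Last comes $zz'$.

Let $f(m)$ be the number of temporal $s'$--$z'$ paths in $\TG_m$, and let $g(m)$ be the number of those that visit $v$. Since $(1+X_e)^m=1+mX_e$, the number $f(m)$ is the sum of the coefficients of all $a$--$z$ paths in the product obtained from $\prod_i(1+c_iX_{e_i})$ by replacing each sign $-1$ by $m$. The same holds for $g(m)$ and the $a$--$z$ paths through $v$. So $f$ and $g$ are polynomials of degree at most $n$ with nonnegative coefficients, and
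\[
f(-1)=\val(F^+)=\val(F)+1>0,\qquad g(-1)=1 .
\]
In particular, $f(m)>0$ for all $m\ge1$.

All temporal $s'$--$z'$ paths start at the first time step and end at the last one, so all of them are foremost and fastest. There is no temporal $z'$--$s'$ path. Deleting the leaf $s'$ or $z'$ does not change the temporal paths between other vertices. Writing $C(\TG)$ for the betweenness of $v$ in $\TG$, we get
\[
C(\TG_m)-C(\TG_m-s')-C(\TG_m-z')+C(\TG_m-\{s',z'\})=g(m)/f(m).
\]

We compute this ratio for $m=1,\dots,2n+1$. By linear algebra we find polynomials $\tilde f,\tilde g$ of degree at most $n$, not both zero, with $\tilde g(m)=\tilde f(m)g(m)/f(m)$ at these points. Then $\tilde gf-\tilde fg$ has $2n+1$ roots and thus vanishes. Hence $\tilde f\neq0$ and $\tilde g/\tilde f=g/f$ as rational functions. Cancelling common factors and evaluating at $-1$ gives $1/(\val(F)+1)$.
\end{proof}

Both reductions below use the following way of comparing choices made at different places of a path. Let $B$ be an $s$--$z$ path, called the \emph{backbone}. A \emph{detour} is a path $U$ between the ends of an edge of $B$, called its \emph{slot}, whose inner vertices lie outside $B$. Both are directed along $B$. Suppose that the detours come in pairs of \emph{partners}, and that two detours share an inner vertex if and only if they are partners. To \emph{activate} $U$ means to replace its slot $e$ by $e-U$ in the product of the edges of $B$. For a set $S$ of detours with distinct slots, let $B[S]$ be the result of activating all of them.

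\begin{lemma}\label{lem:detours}
If $S$ is a union of pairs of partners, then $\val(B[S])=(-1)^{|S|/2}$. Otherwise $\val(B[S])=0$.
\end{lemma}

\begin{proof}
The value is the sum of $(-1)^{|S'|}$ over all $S'\subseteq S$ that contain no two partners. This sum factorizes over the pairs. A pair with zero, one, or two members in $S$ contributes $1$, $1-1=0$, or $1-2=-1$, respectively.
\end{proof}

\subsection{Small Vertex Covers}

\begin{theorem}\label{thm:vc}
All four variants of \TB\ are \#W[1]-hard when parameterized by the vertex cover number of the underlying graph, even on sequential temporal graphs. The same holds for counting strict or non-strict temporal $s$--$z$ paths.
\end{theorem}

\begin{proof}
We reduce from the \#W[1]-hard problem of counting the $h$-cliques of an $h$-partite graph $\Gamma$ with parts $V_1,\dots,V_h$, parameterized by $h\ge2$~\cite{FG}.

The backbone has $h(h-1)$ edges $e_{ij}$, one for each ordered pair of distinct $i,j\in[h]$, in lexicographic order. For each edge $f$ of $\Gamma$ between $V_i$ and $V_j$, add a vertex $x_f$ adjacent to the ends of $e_{ij}$ and of $e_{ji}$. This creates two partner detours $U_{ij,f}$ and $U_{ji,f}$ through $x_f$. Call the resulting graph $G$, and let
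\[
F=\prod_{i=1}^h\ \sum_{u\in V_i}\ \prod_{j\ne i}\ \sum_{\substack{f=\{u,w\}\in E(\Gamma)\\ w\in V_j}}(e_{ij}-U_{ij,f}),
\]
with products taken in increasing order. By Lemma~\ref{lem:words}, both $F$ and $-F$ are realized by words of polynomial length.

Expanding $F$ gives one summand $B[S]$ for each choice of vertices $u_i\in V_i$ and of edges $f_{ij}$ from $u_i$ to $V_j$. The set $S$ is a union of pairs if and only if $f_{ij}=f_{ji}$ for all $i\neq j$, which means $f_{ij}=\{u_i,u_j\}$. By Lemma~\ref{lem:detours}, $(-1)^{\binom h2}\val(F)$ is the number of $h$-cliques. Lemma~\ref{lem:oracle} computes it.

The backbone vertices together with $a$ and $b$ form a vertex cover of $G^+$ of size $h(h-1)+3$. The statement on path counting follows because the proof of Lemma~\ref{lem:windows} is a polynomial-time reduction that only passes to subgraphs.
\end{proof}

\subsection{Planar Subcubic Graphs of Small Pathwidth}

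We now reduce from the following problem.

\problemdef{Satisfying Tuples}{A Boolean formula $\varphi$ of size $\ell$ whose variables are split into $r\ge2$ groups, and for each $i\in[r]$ a list $\mathcal A_i$ of at most $D$ assignments to group $i$.}{Count the tuples in $\mathcal A_1\times\dots\times\mathcal A_r$ that satisfy $\varphi$.}

We use Barrington's theorem~\cite{Barrington}, applied after balancing the formula~\cite{Spira}. It produces in polynomial time a sequence of $\poly(\ell)$ \emph{instructions}. Each instruction reads one variable and accordingly selects one of two $5\times5$ permutation matrices. The product of the selected matrices is the identity if $\varphi$ is satisfied, and the matrix of a $5$-cycle otherwise. So its $(1,1)$ entry is the truth value of $\varphi$.

\begin{lemma}\label{lem:planar}
Given an instance of \textsc{Satisfying Tuples}, one can construct in $D\cdot\poly(r,\ell,\log D)$ time a graph $G$ with $\poly(r,\ell)$ vertices and a word of length $D\cdot\poly(r,\ell)$ such that
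\begin{itemize}
\item the word realizes an $s$--$z$ element whose value is the number of satisfying tuples, and
\item $G^+$ is planar, has maximum degree three, and has pathwidth at most $r+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho(j)\in[r]$ be the group read by instruction $j$. By inserting instructions that always select the identity, we may assume that every group occurs and that $|\rho(j)-\rho(j+1)|=1$ for all $j$. Let $q\le r\cdot\poly(\ell)$ be the number of instructions. Let $M_j(\alpha)$ be the matrix selected by instruction $j$ under the assignment $\alpha$ to group $\rho(j)$.

\emph{The graph.}
We draw $r$ horizontal paths, called \emph{rows}, one below the other. For each $(j,p)\in[q-1]\times[5]$ we place a \emph{bridge} between rows $\rho(j)$ and $\rho(j+1)$. The bridges appear from left to right in lexicographic order. A bridge is an edge $xy$ that has one slot in each of its two rows. The vertex $x$ is adjacent to the left ends of both slots, and $y$ to their right ends (Figure~\ref{fig:bridge}). The two detours through $xy$ are partners.

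Each row consists of its slots, one edge between any two consecutive slots, and one further edge at either end. We join rows $i$ and $i+1$ by an edge between their right ends if $i$ is odd, and between their left ends if $i$ is even. This turns the rows into a single backbone $B$. It leads from the left end $s$ of row $1$ to the free end $z$ of row $r$. The graph $G$ has $\bigO(q)$ vertices, and $G^+$ is planar with maximum degree three.

\begin{figure}[t]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
\node[vx] (u) at (0,2) {$u$}; \node[vx] (uu) at (2.4,2) {$u'$};
\node[vx] (x) at (0,1) {$x$}; \node[vx] (y) at (2.4,1) {$y$};
\node[vx] (w) at (0,0) {$w$}; \node[vx] (ww) at (2.4,0) {$w'$};
\draw[very thick] (-1.6,2)--(u)--(uu)--(4,2);
\draw[very thick] (-1.6,0)--(w)--(ww)--(4,0);
\draw (u)--(x)--(w); \draw (uu)--(y)--(ww); \draw (x)--(y);
\node[left] at (-1.7,2) {row $i$}; \node[left] at (-1.7,0) {row $i+1$};
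\end{tikzpicture}
\caption{A bridge $xy$ with slots $uu'$ and $ww'$. A path can take at most one of the two detours.}
\label{fig:bridge}
\end{figure}

\emph{Pathwidth.}
We sweep from left to right and keep one current vertex in each row. Advancing a row along an edge that is not a slot requires a bag of size $r+1$. We process the bridges in their order. For a bridge as in Figure~\ref{fig:bridge}, we advance to $u$ and $w$ and then use the bags
\[
\{u,w,x,u'\},\qquad\{w,x,u',y\},\qquad\{w,u',y,w'\},
\]
each extended by the other $r-2$ current vertices. The first bag of the sweep is the set $\Lambda$ of all left ends, and the last bag is the set of all right ends, so the edges joining the rows are covered. We add $z'$ to one of these two bags that contains $z$, and we prepend the bags $\{s',a\}$, $\{a,b,v\}$, $\{b\}\cup\Lambda$. Every bag has at most $r+2$ vertices.

\emph{The element.}
The \emph{block} of instruction $j$ is the shortest subpath of row $\rho(j)$ that contains this row's slots of all bridges $(j-1,\cdot)$ and $(j,\cdot)$. The blocks have constant length and are pairwise disjoint. For $p,p'\in[5]$, let $K_j(p,p')$ be the product of the edges of this block, in the direction of $B$, with its detours at the bridges $(j-1,p)$ and $(j,p')$ activated. For $j=1$ we allow only $p=1$ and omit the first activation. For $j=q$ we allow only $p'=1$ and omit the second.

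For $\alpha\in\mathcal A_i$, let $F_i(\alpha)$ be the product of the edges of row $i$, in the direction of $B$, in which the block of each instruction $j$ with $\rho(j)=i$ is replaced by
\[
\sum_{p,p'}M_j(\alpha)_{p,p'}\,K_j(p,p').
\]
Let $F$ arise from $B$ by replacing each row $i$ by $\sum_{\alpha\in\mathcal A_i}F_i(\alpha)$. By Lemma~\ref{lem:words}, a block needs a word of constant length, $F_i(\alpha)$ needs length $\bigO(q^2)$, and $\pm F$ needs length $\bigO(r^2Dq^2)$.

Expanding $F$ gives a sum over all tuples $(\alpha_1,\dots,\alpha_r)$ and all choices $(p_j,p_j')_{j\in[q]}$ of
\[
\Big(\prod_{j=1}^qM_j(\alpha_{\rho(j)})_{p_j,p_j'}\Big)\,B[S],
\]
where $S$ is the set of activated detours. This set is a union of pairs if and only if $p_j'=p_{j+1}$ for all $j<q$, and then it has $q-1$ pairs. By Lemma~\ref{lem:detours},
\[
(-1)^{q-1}\val(F)=\sum_{(\alpha_1,\dots,\alpha_r)}\big(M_1(\alpha_{\rho(1)})\cdots M_q(\alpha_{\rho(q)})\big)_{1,1}.
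\]
The right-hand side is the number of satisfying tuples, so we output the word for $(-1)^{q-1}F$.
\end{proof}

\begin{theorem}\label{thm:lower}
Consider any variant of \TB, restricted to sequential temporal graphs whose underlying graph is planar and has maximum degree at most three.
\begin{enumerate}
\item[(a)] The problem is \#P-hard.
\item[(b)] Let $k\ge3$ and $0<\varepsilon\le1$. If the problem can be solved in $\Os(T^{k-1-\varepsilon})$ time for pathwidth at most $k$, then the satisfying assignments of a Boolean formula with $\nu$ variables and size $\ell$ can be counted in $2^{(1-\varepsilon/(k-1))\nu}\poly(\ell)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Split the variables of the formula into $r$ groups of size at most $\lceil\nu/r\rceil$ and list all assignments to each group. Then apply Lemmas~\ref{lem:planar} and~\ref{lem:oracle}. With $r=\nu$ we have $D=2$ and obtain a polynomial-time reduction from \#SAT, which proves (a).

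For (b), take $r=k-1$. There are $\poly(\ell)$ queries, each with $\poly(\ell)$ vertices, pathwidth at most $k$, and lifetime $2^{\nu/r}\poly(\ell)$. Answering them takes $2^{(r-\varepsilon)\nu/r}\poly(\ell)$ time. As $r-\varepsilon\ge1$, this bound also covers the reduction itself.
\end{proof}

\section{Counting Temporal Paths across Separators}\label{sec:count}

By Lemma~\ref{lem:windows}, it remains to count all temporal paths between two fixed vertices $s\ne z$. We may assume that neither is isolated. This section sets up the recursion and shows how to evaluate its summands.

\subsection{Partial Solutions and Their Tensors}

We give each vertex $u\neq s$ a variable $t_u\in[T]$ for the time at which the path enters $u$, and we set $t_s=0$. For an orientation $(u,w)$ of an edge, called an \emph{arc}, define
\[
W_{uw}(t_u,t_w)=\begin{cases}1&\text{if }(\{u,w\},t_w)\in\E\text{ and }t_u\prec t_w,\\0&\text{otherwise.}\end{cases}
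\]
The number of temporal paths along a static $s$--$z$ path is the product of the matrices of its arcs, summed over all their variables. Using prefix sums, a vector can be multiplied by $W_{uw}$ or its transpose with $\bigO(T)$ additions.

A \emph{region} is a set $R\subseteq E$. Its \emph{boundary} $\partial R$ consists of the vertices incident with edges of both $R$ and $E\setminus R$.

\begin{definition}[Partial Solution]
A \emph{partial solution} in $R$ is a set $Q$ of arcs from $R$ that forms vertex-disjoint directed paths, called \emph{segments}, such that
\begin{itemize}
\item no arc enters $s$ and no arc leaves $z$, and
\item every vertex outside $\partial R$ that is incident with $R$ has degree one in $Q$ if it is $s$ or $z$, and degree zero or two otherwise.
\end{itemize}
A vertex other than $s$ and $z$ is \emph{open} if it has degree one in $Q$. The \emph{trace} of $Q$ records the degrees of the vertices of $\partial R$ and the ordered pair of ends of every segment.
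\end{definition}

Open vertices lie in $\partial R$ and are determined by the trace. If $|\partial R|\le k$, then there are $\bigO(1)$ traces. For a trace $\theta$, we define a tensor $Z(R,\theta)$ whose indices are the variables of the open vertices. For each partial solution with trace $\theta$, multiply the matrices of its arcs and sum over the variables of its non-open vertices other than $s$. Then add up the results. The partial solutions in $E$ are exactly the static $s$--$z$ paths, so the number that we want is the scalar $Z(E,\theta)$ for the only possible trace $\theta$.

\begin{lemma}\label{lem:rec}
Let $R$ be the disjoint union of $R_1,\dots,R_p$. Whether partial solutions in $R_1,\dots,R_p$ unite to a partial solution in $R$ with trace $\theta$ depends only on their traces. Summing over the tuples of traces for which they do, we have
\begin{equation}\label{eq:rec}
Z(R,\theta)=\sum_{(\theta_1,\dots,\theta_p)}\ \sum_{(t_u)_{u\in I}}\ \prod_{i=1}^pZ(R_i,\theta_i),
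\end{equation}
where $I$ is the set of vertices that are open in two of the $\theta_i$. Each vertex that is open in one of $\theta,\theta_1,\dots,\theta_p$ is open in exactly two of them.
\end{lemma}

\begin{proof}
Restricting a partial solution in $R$ to $R_i$ gives a partial solution in $R_i$. Conversely, different parts meet only in their boundaries, and $\partial R\subseteq\bigcup_i\partial R_i$. So the traces determine all relevant in- and out-degrees of the union. They also determine how the segments concatenate and whether a cycle arises. A vertex that is open in one part is either open in exactly one other part and has degree two in the union, or it is open in no other part and stays open. Equation~\eqref{eq:rec} now follows by distributivity.
\end{proof}

A \emph{network} is a product of $\bigO(1)$ tensors in which each index, ranging over $[T]$, occurs either in two tensors and is summed over, or in one tensor and in the output. Thus~\eqref{eq:rec} is a sum of networks.

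From now on, all boundaries have at most $k$ vertices. We call a tensor \emph{light} if it has at most $k-1$ indices. A trace is \emph{light} if it has at most $k-1$ open vertices, and \emph{saturated} if it has $k$. Our aim is to store light tensors only.

\subsection{Evaluating Networks of Light Tensors}

The next lemma is needed only for treewidth. Let $\omega(a,b,c)$ be the exponent of multiplying a $T^a\times T^b$ matrix by a $T^b\times T^c$ matrix over the rationals. It is symmetric and homogeneous in its arguments, and $\omega=\omega(1,1,1)<2.4$~\cite{CW}. Lotti and Romani~\cite{LR} proved that the non-increasing function
\[
\eta(x)=\omega(x,1,1)-x-1
\]
tends to $0$ as $x\to\infty$.

\begin{lemma}\label{lem:network}
Let $k\ge220$. A network with at most $k+3$ indices, in which all tensors and the output are light, can be evaluated with $\bigO(T^{k-1+\eta_k})$ arithmetic operations, where $\eta_k=6\,\eta\big(\frac{k-6}{12}\big)+\frac1k$.
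\end{lemma}

\begin{proof}
Form the multigraph whose vertices are the tensors and the output, and whose edges are the indices. It has $m\le k+3$ edges and maximum degree at most $k-1$. We first order its vertices so that at most $k-1$ edges leave each prefix. Put $d=m-(k-1)\le4$. If $d\le0$, any order works. Otherwise it suffices that, for each prefix, at least $d$ edges do not leave it.

If two vertices are joined by at least $d$ edges, we list these two first. The first prefix is fine by the degree bound, and all others contain these $d$ edges. So assume that all multiplicities are at most three. Let $x$ be a vertex of maximum degree. At least $d$ edges avoid $x$. Let $U$ be the set of ends of $d$ such edges, so that $|U|\le8$.

At least four edges avoid $U$. Indeed, if $\deg x\ge28$, then at most $24$ of the edges at $x$ meet $U$. If $\deg x\le27$, then at most $216$ edges meet $U$, while $m\ge k\ge220$. We list $U$ first. A prefix contained in $U$ avoids four edges, and a prefix containing $U$ contains $d$ edges, as required.

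Now multiply the tensors that precede the output from left to right, multiply those that follow it from right to left, and finally multiply the two results. Each step turns two light tensors into a light tensor. It is therefore a matrix multiplication whose three dimensions are, in some order, $T^a,T^b,T^c$ with
\[
a\ge b\ge c,\qquad a+b\le k-1,\qquad a+b+c\le k+3 .
\]
If $a+b+c\le k-1$, the naive algorithm suffices. If $c\ge7$, we cut the matrices into square blocks of side $T^c$ and obtain the exponent
\[
a+b+c-(3-\omega)c<k+3-4.2<k-1 .
\]
In the remaining case, $1\le c\le6$ and $a\ge(k-6)/2$. Cutting into $T^{b-c}$ products gives the exponent
\[
b-c+c\,\omega(a/c,1,1)=a+b+c\,\eta(a/c)<k-1+\eta_k .\qedhere
\]
\end{proof}

\section{Algorithms and Running Time Analysis}\label{sec:alg}

All numbers computed in this section have $\poly(n,\log T)$ bits. This includes those inside fast matrix multiplication, which applies a fixed bilinear algorithm with recursion depth $\bigO(\log T)$. It is therefore enough to count arithmetic operations.

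\subsection{Bounded Pathwidth}

\begin{proposition}\label{prop:pw}
If the underlying graph has pathwidth at most $k\ge2$, then the temporal $s$--$z$ paths can be counted in $\Os(T^{k-1})$ time.
\end{proposition}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ by their last bag in a path decomposition. Let $R_i$ be the set of edges with an end in $\{v_1,\dots,v_i\}$, and let $S_i$ be the set of later vertices incident with $R_i$. The last bag of $v_i$ contains $S_i\cup\{v_i\}$, so $|S_i|\le k$. Moreover, $\partial R_i\subseteq S_i$. \emph{Step $i$} consists of the edges of $R_i\setminus R_{i-1}$, which join $v_i$ to $S_i$. We say that a partial solution is saturated \emph{at $i$} if its restriction to $R_i$ has a saturated trace. Its open vertices there are then exactly those of $S_i$.

\emph{Saturated steps are forced.}
Suppose that $Q$ is saturated at $i-1$ and at $i$. The vertices of $S_{i-1}\setminus\{v_i\}\subseteq S_i$ are open both times, so they receive no arc in step $i$. If $v_i\notin S_{i-1}$, then $S_i=S_{i-1}$ and $Q$ has no arc in step $i$. Otherwise $v_i$ is open at $i-1$ and must receive exactly one arc. This arc joins $v_i$ to the unique vertex of $S_i\setminus S_{i-1}$, and its direction is that of the segment ending in $v_i$. In both cases, the arcs of step $i$ are determined by the trace at $i-1$.

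\emph{The recursion.}
For $j=1,\dots,n$ we compute $Z(R_j,\theta)$ for all light traces $\theta$, starting from the scalar $1$ for $R_0=\emptyset$. Let $Q$ have trace $\theta$. Let $i<j$ be maximal such that the trace $\theta'$ of $Q$ in $R_i$ is light, and let $Q'$ be the set of arcs of $Q$ outside $R_i$. By the above, $Q'$ is determined by $i$, $\theta'$, and the arcs chosen in steps $i+1$ and $j$.

So there are only $\bigO(n)$ candidate triples $(i,\theta',Q')$, and we can enumerate them in polynomial time. We keep a triple if adding $Q'$ to a partial solution with trace $\theta'$ gives a partial solution with trace $\theta$ that is saturated at $i+1,\dots,j-1$. This depends only on the triple. Each $Q$ belongs to exactly one of the kept triples. Hence $Z(R_j,\theta)$ is the sum, over these triples, of $Z(R_i,\theta')$ multiplied by the matrices of $Q'$ and summed over the variables that are not open in $\theta$.

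\emph{Evaluating one triple.}
Each end of a segment of $Q'$ is \emph{old} (open in $\theta'$), \emph{new} (open in $\theta$ but not in $\theta'$), or one of $s$ and $z$. We process the segments in three rounds.
\begin{enumerate}
\item Segments without a new end. If both ends are old, we multiply along one of the two indices by the matrices of the segment, one at a time, and then sum over the diagonal. Otherwise the segment is a vector or a scalar, and we multiply by it.
\item Segments with one old and one new end. We multiply along the old index by the matrices of the segment, which turns it into the new index.
\item The remaining segments. Each is a vector or a matrix on new indices. We compute it and take the tensor product.
\end{enumerate}
The number of indices does not increase in the first two rounds. In the third round it increases to the number of open vertices of $\theta$. So all tensors are light, and with prefix sums the triple takes $\bigO(nT^{k-1})$ operations. The total is $\bigO(n^3T^{k-1})$, and the answer is found at $R_n=E$.
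\end{proof}

\subsection{Bounded Treewidth}

We use the following standard consequence of vertex elimination.

\begin{lemma}\label{lem:tree}
If $G$ has treewidth at most $k\ge2$, then one can compute in polynomial time a rooted tree of $\bigO(n)$ regions, each with at most $k$ boundary vertices, as follows. The root is $E$ and the leaves are the single edges. Each inner region is the disjoint union of at most $2^k$ children, whose boundaries together contain at most $k+1$ vertices.
\end{lemma}

\begin{proof}
Take a chordal supergraph of $G$ whose cliques have at most $k+1$ vertices, and a perfect elimination ordering of it. We maintain a partition of $E$ into regions. Each region has a \emph{scope}, which is a clique of at most $k$ uneliminated vertices containing its boundary. Initially, each edge is a region with its two ends as scope. Whenever two regions have the same scope, we merge them.

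To eliminate a vertex $u$, let $N$ be the clique of its later neighbors. The scopes that contain $u$ are distinct subsets of $N\cup\{u\}$, so there are at most $2^k$ of them. We merge their regions, if there are any, into one region with scope $N$. The vertex $u$ is not in the boundary of the result, since it would otherwise be in the boundary, and hence the scope, of another region. At the end, all scopes are empty and one region remains. The merges form the required tree, and $|E|\le kn$.
\end{proof}

\begin{proposition}\label{prop:tw}
There are numbers $\varepsilon_k\le2$ with $\varepsilon_k\to0$ such that the temporal $s$--$z$ paths can be counted in $\Os(T^{k-1+\varepsilon_k})$ time if the underlying graph has treewidth at most $k\ge2$.
\end{proposition}

\begin{proof}
We evaluate~\eqref{eq:rec} bottom-up in the tree of Lemma~\ref{lem:tree}. Each region has $\bigO(1)$ summands, and each summand has at most $k+1$ indices. Naive evaluation thus takes $\Os(T^{k+1})$ time. It remains to achieve $\Os(T^{k-1+\eta_k})$ for $k\ge220$, since $\eta_k\to0$.

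For a light trace, we store $Z(R,\theta)$ explicitly. The leaves have only light traces. For a saturated trace, we store $Z(R,\theta)$ as an unevaluated sum of \emph{terms}. A term is a network of explicit light tensors with $k$ output indices and at most one summed index.

Consider a summand of~\eqref{eq:rec}. Each of its at most $k+1$ indices occurs in exactly two of $\theta,\theta_1,\dots,\theta_p$. Since $3k>2(k+1)$, at most two of these traces are saturated. This leaves three cases.

\emph{Case 1: $\theta$ is saturated and all $\theta_i$ are light.}
The summand is itself a term, and we store it.

\emph{Case 2: $\theta$ is saturated, and so is the trace $\theta'$ of exactly one child $R'$.}
The open vertices of $\theta$ and $\theta'$ form the sets $\partial R$ and $\partial R'$. These have size $k$ and lie in a common set of size at most $k+1$. The vertices of $\partial R\cap\partial R'$ are open in no other child.

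If $\partial R=\partial R'$, the other children contribute a scalar, given by a network with at most one index. Otherwise $\partial R'\setminus\partial R=\{u\}$ and $\partial R\setminus\partial R'=\{w\}$ for some $u$ and $w$, and the other children contribute a matrix with indices $t_u$ and $t_w$. For fixed $(R',\theta',\theta)$, we add up these scalars or matrices over all choices of the other traces, with $\bigO(T^2)$ operations.

We apply the result to every term of $Z(R',\theta')$. A scalar is multiplied into any tensor of the term. A matrix is multiplied into the unique tensor that has the index $t_u$, using Lemma~\ref{lem:network}. That tensor stays light, so we obtain a term of $Z(R,\theta)$.

\emph{Case 3: $\theta$ is light.}
We replace each of the at most two saturated children by its sum of terms and expand. Every resulting network has light tensors, a light output, and at most $(k+1)+2$ indices. We evaluate it by Lemma~\ref{lem:network}.

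\emph{The number of terms.}
We claim that every region has $\bigO(n)$ terms. Case~1 creates $\bigO(n)$ terms in the whole tree, so it suffices to show that each of them has $\bigO(1)$ descendants at any given region. In Case~2, a term of $Z(R',\theta')$ yields one term for each possible $\theta$, hence $\bigO(1)$ terms.

Suppose that neither $s$ nor $z$ is incident with $R\setminus R'$. Then the arcs in $R\setminus R'$ form no segment if $\partial R=\partial R'$, and a single segment between $u$ and $w$ otherwise. So $\theta$ equals $\theta'$, or arises from it by renaming $u$ to $w$, and the term yields at most one term.

Suppose instead that $s$ is incident with $R\setminus R'$. Since $s$ is never open, it lies in neither $\partial R$ nor $\partial R'$. Therefore all edges at $s$ belong to $R\setminus R'$. This happens at most once on a path to the root, and the same holds for $z$. The claim follows.

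Each region thus requires $\bigO(n^2)$ applications of Lemma~\ref{lem:network}, which gives the stated bound.
\end{proof}

\subsection{The Resulting Classification}

Lemma~\ref{lem:windows}, Propositions~\ref{prop:pw} and~\ref{prop:tw}, and Theorem~\ref{thm:lower}(b) together give our main result.

\begin{theorem}\label{thm:main}
The following holds for temporal betweenness based on foremost or fastest, strict or non-strict paths.
\begin{enumerate}
\item[(a)] For every $k\ge2$, the betweenness of all vertices can be computed in $\Os(T^{k-1})$ time if the underlying graph has pathwidth at most $k$. It can be computed in $\Os(T^{k-1+\varepsilon_k})$ time if the underlying graph has treewidth at most $k$, where $\varepsilon_k\le2$ and $\varepsilon_k\to0$.
\item[(b)] Assume that there is no $\delta>0$ for which the satisfying assignments of Boolean formulas with $\nu$ variables and size $\ell$ can be counted in $(2-\delta)^\nu\poly(\ell)$ time. Then for no $k\ge3$ and $\varepsilon>0$ can the betweenness of a single vertex be computed in $\Os(T^{k-1-\varepsilon})$ time, even on sequential temporal graphs whose underlying graph is planar, subcubic, and of pathwidth at most $k$.
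\end{enumerate}
\end{theorem}

The dichotomy needs no such assumption. It applies in particular to every minor-closed class.

\begin{corollary}\label{cor:dich}
Let $\mathcal C$ be a graph class closed under topological minors, and restrict any of the four variants of \TB\ to underlying graphs in $\mathcal C$. The problem is solvable in polynomial time if $\mathcal C$ has bounded treewidth, and it is \#P-hard otherwise.
\end{corollary}

\begin{proof}
The first part is Theorem~\ref{thm:main}(a). By the grid theorem~\cite{RS}, each planar graph is a minor of every graph of sufficiently large treewidth. A minor of maximum degree at most three is also a topological minor. So if $\mathcal C$ has unbounded treewidth, then it contains all planar subcubic graphs, and Theorem~\ref{thm:lower}(a) applies.
\end{proof}

\section{Conclusion}\label{sec:concl}

Among classes closed under topological minors, bounded treewidth is what separates the polynomial-time cases of foremost and fastest temporal betweenness from the \#P-hard ones. The degree of the polynomial has to grow with the width unless FPT $=$ \#W[1], and this is already so for graphs with small vertex covers. For pathwidth $k$, the exponent of the lifetime is exactly $k-1$ under our assumption on formula counting. None of these conclusions distinguishes foremost from fastest or strict from non-strict paths.

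For treewidth we have determined the exponent only up to the additive term $\varepsilon_k$, and for small $k$ our bound on it is just $2$. For large $k$, the term comes from applying a small dense matrix to a large tensor. It would be interesting to know whether this use of rectangular matrix multiplication can be avoided. We have also made no attempt to optimize the polynomial factors in $n$, and our algorithms are not meant to be practical.

Finally, the problem is fixed-parameter tractable for the feedback edge number~\cite{EMM} but \#W[1]-hard for the vertex cover number. We leave open a characterization of all minor-monotone parameters that give fixed-parameter tractability. Lemmas~\ref{lem:words} and~\ref{lem:oracle} work in every connected graph and may be useful for this purpose.

\begin{thebibliography}{99}
\small

\bibitem{AHVW} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends. In \emph{Proc.\ STOC}, 2016.

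\bibitem{Rad} A.~Afrasiabi Rad, P.~Flocchini, and J.~Gaudet. Computation and analysis of temporal betweenness in a knowledge mobilization network. \emph{Computational Social Networks}, 4, 2017.

\bibitem{Barrington} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC$^1$. \emph{J. Comput. Syst. Sci.}, 38(1):150--164, 1989.

\bibitem{BC} M.~Ben-Or and R.~Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.}, 21(1):54--58, 1992.

\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{Brandes} U.~Brandes. A faster algorithm for betweenness centrality. \emph{J. Math. Sociol.}, 25(2):163--177, 2001.

\bibitem{BCV} F.~Brunelli, P.~Crescenzi, and L.~Viennot. Making temporal betweenness computation faster and restless. In \emph{Proc.\ KDD}, 2024. arXiv:2501.12708.

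\bibitem{BMNR} S.~Bu\ss, H.~Molter, R.~Niedermeier, and M.~Rymar. Algorithmic aspects of temporal betweenness. In \emph{Proc.\ KDD}, 2020. arXiv:2006.08668.

\bibitem{CHMZ} A.~Casteigts, A.-S. Himmel, H.~Molter, and P.~Zschoche. Finding temporal paths under waiting time constraints. \emph{Algorithmica}, 83, 2021. arXiv:1909.06437.

\bibitem{CW} D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symb. Comput.}, 9(3):251--280, 1990.

\bibitem{CM} R.~Curticapean and D.~Marx. Tight conditional lower bounds for counting perfect matchings on graphs of bounded treewidth, cliquewidth, and genus. In \emph{Proc.\ SODA}, 2016.

\bibitem{EMM} J.~Enright, K.~Meeks, and H.~Molter. Counting temporal paths. In \emph{Proc.\ STACS}, 2023. arXiv:2202.12055.

\bibitem{FG} J.~Flum and M.~Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.

\bibitem{Kundu} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

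\bibitem{LOT} M.~Li\'skiewicz, M.~Ogihara, and S.~Toda. The complexity of counting self-avoiding walks in subgraphs of two-dimensional grids and hypercubes. \emph{Theor. Comput. Sci.}, 304:129--156, 2003.

\bibitem{LR} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theor. Comput. Sci.}, 23:171--185, 1983.

\bibitem{MMR} J.~Madathil, K.~Meeks, and M.~Roth. The parameterised complexity of temporal motif counting, and a Lov\'asz-style isomorphism theorem. arXiv:2607.08614, 2026.

\bibitem{MS} I.~L. Markov and Y.~Shi. Simulating quantum computation by contracting tensor networks. \emph{SIAM J. Comput.}, 38(3):963--981, 2008.

\bibitem{Meeks} K.~Meeks. Techniques for taming temporal graphs. In \emph{Surveys in Combinatorics 2026}. arXiv:2612.11340.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

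\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\bibitem{Rymar} M.~Rymar, H.~Molter, A.~Nichterlein, and R.~Niedermeier. Towards classifying the polynomial-time solvability of temporal betweenness centrality. \emph{J. Graph Algorithms Appl.}, 27, 2023. arXiv:2105.13055.

\bibitem{Spira} P.~M. Spira. On time-hardware complexity tradeoffs for Boolean functions. In \emph{Proc.\ 4th Hawaii Symposium on System Sciences}, 1971.

\bibitem{Valiant} L.~G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.}, 8(3):410--421, 1979.

\bibitem{Williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theor. Comput. Sci.}, 348:357--365, 2005.

\end{thebibliography}
\end{document}
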